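\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[
textwidth=16.0cm,
textheight=22.0cm,
hmarginratio=1:1,
vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ordo}{\mathrm{o}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Fourier uniqueness in $\R^4$ by averaging Cauchy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the Fourier uniqueness theorem in $\R^4$
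of Bakan, Hedenmalm, Montes-Rodr\'\i{}guez, Radchenko, and Viazovska. It
includes a proof of the $H^\infty$ density theorem of Hedenmalm and
Montes-Rodr\'\i{}guez on which the original argument rests. The main estimate
comes from a telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation in the half-plane}
\label{subsec:notation}
Throughout, $\D$ is the open unit disk, $\Hyp$ is the open upper half-plane,
and $V:=\{\tau\in\Hyp:\,|\re\tau|\le1\}$. For a function $f$ on $\Hyp$, put
\[
f^*(\tau):=f(-1/\tau),\qquad \|f\|:=\sup_{\Hyp}|f|,
\]
so that $f^{**}=f$ and $\|f^*\|=\|f\|$. We call $f$ \emph{periodic} if
$f(\tau+2)=f(\tau)$; in that case $\|f\|=\sup_V|f|$.

The Hardy space $H^1_+(\R)$ consists of those $\psi\in L^1(\R)$ whose Poisson
integral is holomorphic in $\Hyp$, and $H^\infty$ is the space of bounded
holomorphic functions on $\Hyp$. Each $f\in H^\infty$ is the Poisson integral
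of its boundary values (see, e.g., \cite{Gar}), and we write
$\langle f,\psi\rangle:=\int_\R f(t)\psi(t)\diff t$ for $\psi\in L^1(\R)$.
We recall that
\begin{equation}
\langle f_N,\psi\rangle\to\langle f,\psi\rangle\quad
\text{whenever $(f_N)$ is bounded in $H^\infty$ and $f_N\to f$ pointwise on
$\Hyp$.}
\label{eq:weakstar}
\end{equation}
Indeed, this is clear if $\psi$ is a Poisson kernel, and the Poisson kernels
span a dense subspace of $L^1(\R)$.

\subsection{A class of radial functions and their Fourier transforms}
Following \cite{BHMRV}, we attach to $\psi\in L^1(\R)$ the function
\begin{equation}
\Psi(x):=-\frac{1}{\imag\pi|x|^2}\int_\R\e^{\imag\pi t|x|^2}\psi(t)\diff t,
\qquad x\in\R^4\setminus\{0\}.
\label{eq:Psi}
\end{equation}
It defines a tempered distribution, whose Fourier transform (with the kernel
$\e^{-\imag2\pi x\cdot y}$) is the function
\begin{equation}
\hat\Psi(y)=\frac{1}{\imag\pi|y|^2}\int_\R
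\big(\e^{-\imag\pi|y|^2/t}-1\big)\psi(t)\diff t,
\qquad y\in\R^4\setminus\{0\}.
\label{eq:Psihat}
\end{equation}
Both functions are continuous away from the origin, so their values there
are well defined.

The formula \eqref{eq:Psihat} is from \cite{BHMRV}; for completeness, we
verify it. Let $G_\tau(x):=\e^{\imag\pi\tau|x|^2}$ and
$H_\tau(x):=G_\tau(x)/(\imag\pi|x|^2)$. For $\tau\in\Hyp$ we have
$H_\tau=-\int_\tau^{\tau+\imag\infty}G_\sigma\diff\sigma$, and the integral
converges in $L^1(\R^4)$, where $G_\sigma$ has norm $(\im\sigma)^{-2}$. Since
$\hat G_\sigma=-\sigma^{-2}G_{-1/\sigma}=-\partial_\sigma(H_{-1/\sigma})$, we
get $\hat H_\tau=H_0-H_{-1/\tau}$. Now $|H_\tau|\le|H_0|$ for $\im\tau\ge0$,
and $|H_0|$ is integrable against Schwartz functions. By dominated
convergence, the identity for $\hat H_\tau$ persists for real $\tau\ne0$, and
Fubini's theorem applied to $\Psi=-\int_\R H_t\psi(t)\diff t$ gives
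\eqref{eq:Psihat}.

The main theorem of \cite{BHMRV} says that $\Psi$ is identically zero if
$\Psi$ and $\hat\Psi$ vanish on $\Z^4\setminus\{0\}$ and
$\Psi(x)=\ordo(|x|^{-2})$ at the origin. We prove it below as
Theorem~\ref{thm:main}. The plan is to replace the Cauchy kernel
$k_0(\tau)=1/(\tau-z)$ by functions $k_2,k_4,\ldots$ which have the same
integral against $\psi$, and whose averages tend to zero boundedly.

\section{Main results}

\subsection{The setup}
Fix a point $z\in\D$ with $\im z<0$, and put $A:=(1-|z|^2)^{-1}$. The
M\"obius maps
\[
\gamma_j(w):=\frac{1}{2j-w},\qquad j\in\Z\setminus\{0\},
\]
send $\D$ into itself and preserve the lower half-plane. Let $W_n$ be the
family of compositions $\gamma_{j_1}\circ\cdots\circ\gamma_{j_n}$, indexed by
the words $(j_1,\ldots,j_n)$, with $W_0$ consisting of the identity. We
use the notation
\[
m_n:=\sum_{\gamma\in W_n}|\gamma'(z)|,\qquad
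\gamma^\#(w):=\frac{|\gamma'(w)|}{1-|\gamma(w)|^2}.
\]
The chain rule reads
$(\alpha\circ\gamma)^\#(z)=\alpha^\#(\gamma(z))\,|\gamma'(z)|$.

\begin{lem}
\label{lem:mass}
{\rm(a)} For all $n\ge0$, we have $m_n\le\sum_{\gamma\in W_n}\gamma^\#(z)\le A$.

{\rm(b)} As $N\to+\infty$, we have $m_0+m_1+\cdots+m_N=\ordo(N)$.
\end{lem}

\begin{proof}
(a) The first inequality is trivial. For $w\in\D$ and $u:=\re w$,
\begin{equation}
\sum_{j\ne0}\gamma_j^\#(w)=\sum_{j\ne0}\frac{1}{|2j-w|^2-1}
\le\frac12\sum_{j\ne0}\bigg(\frac{1}{2j-1-u}-\frac{1}{2j+1-u}\bigg)
=\frac{1}{1-u^2}\le\frac{1}{1-|w|^2}.
\label{eq:onestep}
\end{equation}
By the chain rule, $\sum_{j\ne0}(\gamma_j\circ\gamma)^\#(z)\le\gamma^\#(z)$.
So the sum in (a) does not increase with $n$, and for $n=0$ it equals $A$.

(b) For $w\in\D$ and $v:=1-w$, the $l$-th iterate of $\gamma_1$ is
$\gamma_1^l(w)=(1+(l-1)v)/(1+lv)$, with derivative $(1+lv)^{-2}$. As $|v|<2$,
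\[
(\gamma_1^l)^\#(w)=\frac{1}{|1+lv|^2-|1+(l-1)v|^2}
=\frac{1}{2\re v+(2l-1)|v|^2}\ge\frac{1}{8l},\qquad l\ge1.
\]
Also, $|\gamma_{-1}'|\ge\frac19$ on $\D$. The compositions
$\gamma_1^l\circ\gamma_{-1}\circ\gamma$ with $1\le l\le n$ and
$\gamma\in W_{n-l}$ correspond to distinct words of length $n+1$. Hence (a)
and the chain rule give $\sum_{l=1}^n m_{n-l}/l\le72A$. Summing over
$1\le n\le2N$, we find that
\[
(m_0+\cdots+m_N)\Big(1+\frac12+\cdots+\frac1N\Big)\le144AN,
\]
and (b) follows because the harmonic series diverges.
\end{proof}

\subsection{Sums of Cauchy kernels}
For $n\ge0$, let
\[
k_n(\tau):=\sum_{\gamma\in W_n}\frac{\gamma'(z)}{\tau-\gamma(z)},
\qquad\tau\in\Hyp.
\]
All the poles lie in the lower half-plane, so the series converges absolutely
to a holomorphic function, with
\begin{equation}
|k_n(\tau)|\le\frac{m_n}{\im\tau},\qquad\tau\in\Hyp.
\label{eq:pointwise}
\end{equation}

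\begin{lem}
\label{lem:periodic}
For each $n\ge0$, the function $k_n+k_{n+1}^*$ is periodic. Moreover, there
is a finite constant $M\ge\|k_0\|$ such that $|k_n^*|\le M$ on $V$ for all
$n\ge0$.
\end{lem}

\begin{proof}
We use the partial fraction expansion of the cotangent, in the form
\[
R(\zeta):=\sum_{j=1}^{+\infty}\bigg(\frac1{\zeta-2j}+\frac1{\zeta+2j}\bigg)
=\frac\pi2\cot\frac{\pi\zeta}{2}-\frac1\zeta.
\]
With $a:=w-2j$, we have $\gamma_j(w)=-1/a$ and $\gamma_j'(w)=1/a^2$, so that
\begin{equation}
\frac{\gamma_j'(w)}{-1/\tau-\gamma_j(w)}=\frac{\tau}{a(\tau-a)}
=\frac{1}{\tau-w+2j}+\frac{1}{w-2j}.
\label{eq:partial}
\end{equation}
We put $w=\gamma(z)$, multiply by $\gamma'(z)$, and sum over $j\ne0$ and
$\gamma\in W_n$. The result is
\begin{equation}
k_{n+1}^*(\tau)=\sum_{\gamma\in W_n}\gamma'(z)
\big\{R(\tau-\gamma(z))+R(\gamma(z))\big\}.
\label{eq:kstar}
\end{equation}
Adding $k_n(\tau)$ turns $R(\tau-\gamma(z))$ into
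$\frac\pi2\cot\big(\frac\pi2(\tau-\gamma(z))\big)$, which proves the
periodicity.

The function $R(\zeta)-(\zeta-2)^{-1}-(\zeta+2)^{-1}$ is bounded in the strip
$|\re\zeta|\le2$, since it has no poles there and the cotangent is bounded
away from the real line. Hence $|R(\zeta)|\le C/(2-|\re\zeta|)$ for
$|\re\zeta|<2$, with an absolute constant $C$. It follows that
\[
|R(\tau-w)+R(w)|\le\frac{2C}{1-|w|}\le\frac{4C}{1-|w|^2},
\qquad\tau\in V,\quad w\in\D.
\]
By \eqref{eq:kstar} and Lemma~\ref{lem:mass}(a), $|k_{n+1}^*|\le4CA$ on $V$.
As $\|k_0^*\|=\|k_0\|=1/|\im z|$, we may take $M:=\max\{4CA,1/|\im z|\}$.
\end{proof}

The next lemma is the key step. It is a purely formal consequence of
Lemma~\ref{lem:periodic}.

\begin{lem}
\label{lem:key}
Let $N\ge0$.

{\rm(a)} There are periodic functions $p,q\in H^\infty$ such that
$k_{2N}=k_0+p+q^*$.

{\rm(b)} We have $\|k_0+k_2+\cdots+k_{2N}\|\le5M(N+1)$.
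\end{lem}

\begin{proof}
Put $q_{-1}:=0$ and, for $N\ge0$,
\begin{align*}
q_{2N}&:=(k_0+k_1^*)+(k_2+k_3^*)+\cdots+(k_{2N}+k_{2N+1}^*),\\
q_{2N+1}&:=(k_1+k_2^*)+(k_3+k_4^*)+\cdots+(k_{2N+1}+k_{2N+2}^*).
\end{align*}
These functions are holomorphic and periodic. In the difference
$q_n-q_{n-1}^*$, all terms but two cancel:
\begin{equation}
q_{2N}-q_{2N-1}^*=k_{2N+1}^*+k_0,\qquad
q_{2N+1}-q_{2N}^*=k_{2N+2}^*-k_0^*.
\label{eq:telescope}
\end{equation}
Both right-hand sides are bounded by $2M$ on $V$. By periodicity, then,
\[
\|q_n\|=\sup_V|q_n|\le\|q_{n-1}^*\|+2M=\|q_{n-1}\|+2M,\qquad n\ge0,
\]
and by induction $\|q_n\|\le2M(n+1)$. In particular, $q_n\in H^\infty$. The
second identity in \eqref{eq:telescope} is equivalent to
$k_{2N+2}=k_0-q_{2N}+q_{2N+1}^*$. This gives (a), the case of $k_0$ being
trivial.

As for (b), on $V$ we have
\[
|k_0+k_2+\cdots+k_{2N}|=|q_{2N}-(k_1^*+k_3^*+\cdots+k_{2N+1}^*)|
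\le2M(2N+1)+M(N+1)\le5M(N+1).
\]
If instead $\tau\in\Hyp\setminus V$, then $|\tau|>1$, so that $-1/\tau\in V$
and $|k_n(\tau)|=|k_n^*(-1/\tau)|\le M$ for every $n$.
\end{proof}

\subsection{Heisenberg uniqueness and Fourier uniqueness}
Hedenmalm and Montes-Rodr\'\i{}guez showed in \cite{HM1} that the functions
$\e^{\imag\pi nt}$ and $\e^{-\imag\pi n/t}$, $n\in\Z$, span a weak-star dense
subspace of $L^\infty(\R)$, which amounts to Heisenberg uniqueness for the
hyperbola and the critical lattice-cross. They later obtained the finer result
that those with $n\ge0$ span a weak-star dense subspace of $H^\infty$
\cite[Theorem 1.8.2]{HM2}, and this is the result quoted in \cite{BHMRV}. Its
proof is divided between the two long papers \cite{HM2} and \cite{HM3}. It
extends the ergodic theory of the map $t\mapsto-1/t$ mod $2$ to a space of
distributions containing the Hilbert transforms of $L^1$ functions, and it
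controls the orbit of the Hilbert kernel under the transfer operator with the
help of totally positive matrices and the Hurwitz zeta function.

The three lemmas above take the place of that theory. We state the density
theorem in its dual form.

\begin{thm}[Hedenmalm, Montes-Rodr\'\i{}guez]
\label{thm:density}
Suppose that $\psi\in L^1(\R)$ satisfies
\begin{equation}
\int_\R\e^{\imag\pi nt}\psi(t)\diff t=\int_\R\e^{-\imag\pi n/t}\psi(t)\diff t=0,
\qquad n=0,1,2,\ldots.
\label{eq:moments}
\end{equation}
Then $\psi\in H^1_+(\R)$, and $\int_\R\e^{\imag\xi t}\psi(t)\diff t=0$ for all
$\xi\ge0$.
\end{thm}

\begin{proof}
A periodic $q\in H^\infty$ has the form $q(\tau)=Q(\e^{\imag\pi\tau})$, with
$Q$ bounded and holomorphic in $\D$. The Fej\'er means of the Taylor series of
$Q$ are polynomials which tend to $Q$ pointwise and boundedly in $\D$. So
\eqref{eq:moments} and \eqref{eq:weakstar} give
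$\langle q,\psi\rangle=\langle q^*,\psi\rangle=0$ for every such $q$. By
Lemma~\ref{lem:key}(a), the averages
\[
f_N:=\frac{k_0+k_2+\cdots+k_{2N}}{N+1}
\]
therefore satisfy $\langle f_N,\psi\rangle=\langle k_0,\psi\rangle$. We have
$\|f_N\|\le5M$ by Lemma~\ref{lem:key}(b), while $f_N\to0$ pointwise on $\Hyp$
by \eqref{eq:pointwise} and Lemma~\ref{lem:mass}(b). Using
\eqref{eq:weakstar} once more, we obtain
\begin{equation}
\int_\R\frac{\psi(t)}{t-z}\diff t=\langle k_0,\psi\rangle=0.
\label{eq:Cauchy}
\end{equation}
Here $z$ was any point of the lower half of $\D$, so by analyticity
\eqref{eq:Cauchy} holds whenever $\im z<0$.

The Poisson kernel for $\tau\in\Hyp$ equals
$\frac1{2\pi\imag}\big(\frac1{t-\tau}-\frac1{t-\bar\tau}\big)$. By
\eqref{eq:Cauchy}, the second term contributes nothing to the Poisson integral
of $\psi$, which is thus holomorphic. Finally, the bounded continuous function
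$\xi\mapsto\int_\R\e^{\imag\xi t}\psi(t)\diff t$, $\xi\ge0$, has Laplace
transform $\imag\int_\R(t+\imag s)^{-1}\psi(t)\diff t=0$ for $s>0$, and so it
vanishes.
\end{proof}

The passage to $\R^4$ goes as in \cite{BHMRV}.

\begin{thm}[Bakan, Hedenmalm, Montes-Rodr\'\i{}guez, Radchenko, Viazovska]
\label{thm:main}
Let $\Psi$ be given by \eqref{eq:Psi}, where $\psi\in L^1(\R)$. Suppose that
$\Psi$ and $\hat\Psi$ both vanish on $\Z^4\setminus\{0\}$, and that
$\Psi(x)=\ordo(|x|^{-2})$ as $|x|\to0$. Then $\psi\in H^1_+(\R)$, and $\Psi$
vanishes on all of $\R^4\setminus\{0\}$.
\end{thm}

\begin{proof}
Multiplying \eqref{eq:Psi} by $|x|^2$ and letting $x\to0$, we get
$\int_\R\psi(t)\diff t=0$, which is \eqref{eq:moments} for $n=0$. Every
integer $n\ge1$ is a sum of four squares, by Lagrange's theorem, so the
remaining cases of \eqref{eq:moments} follow from \eqref{eq:Psi} and
\eqref{eq:Psihat} evaluated on $\Z^4\setminus\{0\}$. Now
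Theorem~\ref{thm:density}, with $\xi=\pi|x|^2$, gives both assertions.
\end{proof}

We also recover the corollary drawn in \cite{BHMRV}.

\begin{cor}
Let $\phi$ be an absolutely continuous function on $\R$ which tends to $0$ at
$\pm\infty$ and has $\phi'\in L^1(\R)$, and let $\Phi$ be the function
\eqref{eq:Psi} for $\psi=\phi'$. If $\Phi$ and $\hat\Phi$ vanish on
$\Z^4\setminus\{0\}$, then $\phi'\in H^1_+(\R)$, and $\Phi$ vanishes on
$\R^4\setminus\{0\}$.
\end{cor}

\begin{proof}
Since $\int_\R\phi'(t)\diff t=0$, we have $\Phi(x)=\ordo(|x|^{-2})$ at the
origin, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
Theorem 1.8.2 of \cite{HM2} also covers the subcritical case, with
$\e^{-\imag\pi\beta n/t}$ in place of $\e^{-\imag\pi n/t}$ for some
$0<\beta<1$. So does the above proof. Take $f^*(\tau):=f(-\beta/\tau)$ and
$\gamma_j(w):=\beta/(2j-w)$. Then \eqref{eq:partial} holds with $-\beta/\tau$
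in place of $-1/\tau$, and the bound \eqref{eq:onestep} gains a factor
$\beta$. Hence $m_n\le A\beta^n$, which makes Lemma~\ref{lem:mass}(b)
immediate, and the rest is unchanged.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. The $\gamma_j$ are the inverse
branches of the even continued fraction map, and the identity inside
\eqref{eq:onestep} expresses the invariance of the density $(1-u^2)^{-1}$; see
\cite{Sch} and \cite{HM1}. As a function of $z$, $k_n(\tau)$ is the $n$-th
iterate of the transfer operator applied to the Cauchy kernel, and the idea of
following such an orbit belongs to \cite{HM2}, \cite{HM3}. The proof of
Lemma~\ref{lem:mass}(b) is a version of the renewal argument of infinite
ergodic theory \cite{Aar}. Propagating a bound by alternate use of periodicity
and inversion is familiar from the growth estimates in \cite{RV19} and
\cite{HM4}. What seems to be new is Lemma~\ref{lem:key}(b): it is enough to
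bound the Ces\`aro means of the orbit, and for these the bound follows from
\eqref{eq:telescope}.

The theory of hyperbolic Fourier series \cite{HFS}, \cite{HM4} expands the
Cauchy kernel in the same exponentials, but with convergence in the sense of
distributions, which does not by itself allow integration against an arbitrary
$\psi\in L^1(\R)$. For uniqueness results on translated and perturbed
lattice-crosses, see \cite{RR}.
\end{rem}

\end{document}
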